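# Constant-Factor Approximation for Fair Clustering with Fixed Fairness Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

In $(\alpha,\beta)$-fair clustering, each point has one of $\ell$ colors, and color $g$ must make up a fraction between $\beta_g$ and $\alpha_g$ of every cluster. Outside a few special cases, the known constant-factor approximations either violate these bounds or take time exponential in the number $k$ of clusters.

We show that neither concession is necessary for fixed rational bounds. If the bounds have a common denominator $D$, we obtain deterministic $D^{O(1)}$-approximations for the minimum-load, $k$-center, $k$-median and $k$-means objectives in time $2^{D^{O(1)}}n^{O(1)}$. The algorithms work in every metric and for all $k$ and $\ell$. They open at most $k$ centers and violate no constraint.

For the minimum-load objective, a polynomial dependence of the ratio on $D$ is unavoidable. Approximation within $D/128$ is NP-hard with three colors, and when the bounds are part of the input, so is approximation within $n^{1/2-\epsilon}$.

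## 1 Introduction

A clustering problem asks us to choose $k$ centers from a set $F$ and to assign each point of a set $P$ to one of them. The $k$-center, $k$-median and $k$-means objectives measure the maximum, the sum and the sum of squares of the assignment distances. In *Minimum-Load $k$-Clustering* (MLkC), a center pays the distances of all points assigned to it, and the largest payment is minimized. The best published polynomial-time ratio for MLkC in general metrics is $O(k)$ [1].

Chierichetti et al. [13] initiated the study of clusterings that represent protected groups in every cluster. The standard model, due to Bera et al. [9] and Bercea et al. [10], prescribes an interval $[\beta_g,\alpha_g]$ for the share of each color $g$. Their algorithms achieve constant ratios but violate the constraints by an additive term, so a small cluster may lose a color altogether. Dai, Makarychev and Vakilian [14] describe the polynomial-time approximability of the problem without violations as one of the main open questions of the area.

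Bandyapadhyay, Fomin, Golovach, Purohit and Simonov [7] combined this model with the minimum-load objective. For the resulting problem, FMLkC, they gave a $(3+\epsilon)$-approximation in time $2^{\tilde O(k\ell^2/\epsilon)}n^{O(1)}$. We ask whether the exponential dependence on $k$ and $\ell$ can be removed, both for FMLkC and for the classical objectives.

### 1.1 Our Results and Techniques

Let $D\ge2$ be an integer such that all $\alpha_g$ and $\beta_g$ are multiples of $1/D$. For example, the rule "no color exceeds one third of a cluster" has $D=3$, however many colors there are. Put $\tau=2^{O(D^3\log D)}n^{O(1)}$.

**Theorem 1.** *FMLkC has a deterministic $O(D^8)$-approximation algorithm with running time $\tau$.*

**Theorem 2.** *Fix $p\in\{1,2,\dots\}\cup\{\infty\}$, and let the objective be the $\ell_p$-norm of the assignment distances. Given a $\gamma$-approximate solution of the unconstrained problem, a $(\gamma+O(D^{4+4/p}))$-approximate $(\alpha,\beta)$-fair clustering can be computed deterministically in time $\tau$.*

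Unconstrained $k$-center, $k$-median and $k$-means have constant-factor approximations. Hence, for every fixed $D$, all four objectives have polynomial-time constant-factor approximations without any violation. For minimum load, the ratio must depend on $D$.

**Theorem 3.** *For every positive multiple $D$ of $64$, it is NP-hard to approximate FMLkC within $D/128$, even when $\ell=3$ and $k=|F|$. If the bounds are part of the input, approximation within $n^{1/2-\epsilon}$ is NP-hard for every $\epsilon>0$, under the same restrictions.*

Thus, unless P = NP, the best polynomial-time ratio for FMLkC with common denominator at most $D$ is $D^{\Theta(1)}$, and the algorithm of [7] for arbitrary bounds has no polynomial-time counterpart.

We have not optimized the exponents. We also do not determine whether the dependence on $D$ in Theorem 2 is necessary. Removing it for $k$-median with two colors would give a constant ratio for soft uniform capacitated $k$-median [6].

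Our main tool is a rounding lemma (Lemma 11). Arrange a fractional fair clustering along a line and cut it into long pieces. After setting aside a few small fair sets to correct the total size modulo $D$, we can round it to an exactly fair partition, moving points only between adjacent pieces. The reason is that each Hall-type condition either gains much slack from the adjacent pieces or follows, by submodularity, from the fairness of the whole set.

For minimum load, we obtain the fractional solution from new valid inequalities that describe which regions can be left without a center. For $\ell_p$-norms, we obtain it from a minimum-cost flow, and use moat growing to make the small correcting sets cheap.

### 1.2 Related Work

For general $(\alpha,\beta)$-fair $k$-median, Dai et al. [14] obtain ratio $O(\log k)$ in time $n^{O(\ell)}$. Constant ratios for $k$-median and $k$-means are known in time exponential in $k$ [8].

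Polynomial-time constant ratios without violation were known for special bounds:

- For two colors with an integer balance ratio $t$, the ratio is $O(1)$ for $k$-center and $O(t)$ for $k$-median [13].
- For $k$-center, the ratio is constant for exact proportions [10, 24] and for the cap $1/2$ [2].
- For equal shares of all colors, the ratio is constant for the three classical objectives [11].

In the related pairwise model, no color may outnumber another by more than a factor $t$. There, $k$-center has a constant ratio for integer $t$ [5], and Vakilian [28] recently obtained $O(\log k)$ for $k$-median and $O(k\log k)$ for $k$-means. With two colors this model is a special case of ours, so Theorem 2 gives constants for every fixed rational $t$. For MLkC, Gamlath and Grinberg [16] achieve ratio $O(1/\epsilon^2)$ using $(1+\epsilon)k$ centers.

We borrow several known ideas: fairlets [13], color coding [3], filtering [21], sorting assignments by cost before rounding [26], the round-or-cut method as used for capacitated problems [4, 20], and moat growing [17]. Passing leftover points along a tree goes back to capacitated $k$-center [19] and is used for fair clustering in [5].

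**Organization.** Section 2 contains definitions and basic facts. Section 3 rounds fractional assignments. Sections 4, 5 and 6 prove Theorems 1, 2 and 3, respectively.

## 2 Preliminaries

The input consists of a rational metric $d$ on a finite set $P\cup F$ of size $n$, an integer $k\ge1$, a partition of $P$ into nonempty color classes $P_1,\dots,P_\ell$, and bounds $0\le\beta_g\le\alpha_g\le1$. Several points may share a location. Running times suppress factors polynomial in the bit length of the input.

A *weighting* is a function $\mu:P\to\mathbb R_{\ge0}$. Its *mass* is $|\mu|=\mu(P)$, and its *load* at a center $c$ is $\sum_j\mu(j)d(j,c)$. It is *fair* if
$$\beta_g|\mu|\le\mu(P_g)\le\alpha_g|\mu|\qquad\text{for all }g\in[\ell].$$
A set $Q$ is fair if its indicator $\mathbf 1_Q$ is fair. A solution is a set $C\subseteq F$ with $|C|\le k$, together with an assignment $\varphi:P\to C$ whose clusters are fair. In FMLkC its cost is the largest load of a cluster at its center. The optimal cost is OPT.

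Nonnegative combinations of fair weightings are fair. So a solution exists exactly when $P$ is fair, which we assume. In particular, $\alpha_g\ge1/D$ and $\sum_g\beta_g\le1\le\sum_g\alpha_g$.

A *fairlet* is a nonempty fair set with at most $2D^2$ points. The *radius* of a fairlet $A$ is $\min_{v\in P}\max_{j\in A}d(v,j)$. Throughout,
$$M=2D^3,\qquad L=DM=2D^4.$$

**Observation 4.** *Every list of integers has a sublist with fewer than $D$ entries and the same sum modulo $D$.*

Indeed, among any $D$ integers some nonempty subcollection sums to $0$ modulo $D$, and it can be deleted.

**Lemma 5.** *Every fair set can be partitioned into fairlets.*

*Proof.* Consider a fair set of size $N>2D^2$ with color counts $u_g$. It suffices to find a fair subset of size $D$ whose complement is fair. Let $s_g=\alpha_gN-u_g$ and $s'_g=u_g-\beta_gN$. We need integers $w_g\in[l_g,h_g]$ with sum $D$, where
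$$l_g=\max\{D\beta_g,\ D\alpha_g-\lfloor s_g\rfloor\},\qquad h_g=\min\{D\alpha_g,\ D\beta_g+\lfloor s'_g\rfloor\}.$$
Put $\theta=D/N<1/(2D)$. The numbers $\theta u_g=D\alpha_g-\theta s_g=D\beta_g+\theta s'_g$ sum to $D$.

We have $l_g\le\theta u_g$ unless $0<s_g<1$, in which case $l_g\le\theta u_g+\theta$. This exception implies $u_g>N/D-1>N/(2D)$, so it occurs for fewer than $2D$ colors.

Likewise, $h_g\ge\theta u_g$ unless $0<s'_g<1$, in which case $h_g\ge\theta u_g-\theta$. This exception implies $\beta_g>0$, so it occurs for at most $D$ colors.

Therefore $\sum l_g<D+1$, $\sum h_g>D-1$ and $l_g-h_g<1$. By integrality, $\sum l_g\le D\le\sum h_g$ and $l_g\le h_g$, so the $w_g$ exist. ∎

**Proposition 6** (cf. [25]). *The vertices of a tree can be ordered so that consecutive vertices are joined by paths of at most three edges, and every edge lies on at most two of these paths.*

To obtain the order, run a depth-first search, listing vertices of even depth on entry and vertices of odd depth on exit.

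**Proposition 7** (Rado's theorem for polymatroids [22]). *Let $\psi$ be a monotone, submodular, integer-valued function on the subsets of a finite set $E$, with $\psi(\emptyset)=0$. Let $(A_j)_{j\in J}$ be a finite family of subsets of $E$ with $\psi(\bigcup_{j\in X}A_j)\ge|X|$ for all $X\subseteq J$. Then there are $e_j\in A_j$ such that $|\{j:e_j\in Y\}|\le\psi(Y)$ for all $Y\subseteq E$.*

## 3 Assignment Problem for FMLkC

When the size of a cluster is a prescribed multiple of $D$, its fairness constraints are integral flow constraints. We first deal with the remainder modulo $D$.

**Definition 8.** A *seed* of a fair set $Q$ is a family of fewer than $D$ disjoint fairlets in $Q$, with union $R$, such that $Q\setminus R$ is fair and $D$ divides $|Q\setminus R|$. Its radius is the largest radius of its fairlets, or $0$ if it is empty. Let $\kappa(Q)$ be the smallest radius of a seed of $Q$.

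Note that $|R|\le M$.

**Observation 9.** *If $Q$ is a disjoint union of fairlets of radius at most $\rho$ and of fair sets whose sizes are multiples of $D$, then $\kappa(Q)\le\rho$. Consequently, every fair set has a seed, and $\kappa(Q\cup Q')\le\max\{\kappa(Q),\kappa(Q')\}$ for disjoint fair sets $Q,Q'$.*

This follows from Observation 4, applied to the sizes of the fairlets, and from Lemma 5. The next lemma is the only source of superpolynomial dependence on $D$ in our running times.

**Lemma 10.** *A seed of radius $\kappa(Q)$ can be computed in time $\tau$.*

*Proof.* If $|Q|<2M$, use exhaustive search. Otherwise, call a color $g$ *critical* if $\beta_g>0$ or $|Q\cap P_g|>\alpha_g(|Q|-M)$. The second condition implies $|Q\cap P_g|>|Q|/(2D)$, so there are at most $3D$ critical colors. Removing at most $M$ points from $Q$ cannot violate the constraints of any other color.

Take maps $\theta:Q\to[M]$ and $\eta:[\ell]\to[M]$. The *label* of a point of color $g$ is $g$ if $g$ is critical, and $(\eta(g),\alpha_g)$ otherwise. We regard a label of the second kind as a color with bounds $0$ and $\alpha_g$. The *type* of a point $j$ consists of $\theta(j)$ and its label.

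A *template* is a family of fewer than $D$ nonempty sets of types such that:

- no $\theta$-value occurs twice in the family;
- each set has size at most $2D^2$ and is fair with respect to the labels;
- the total size is congruent to $|Q|$ modulo $D$;
- deleting points with these labels from $Q$ would leave all critical colors within their bounds.

There are $2^{O(M\log D)}$ templates. Choosing any point of $Q$ for each type of a template gives a seed. The chosen points are distinct, and in each set the count of a noncritical color is at most the count of its label. We can minimize the radius of each set separately, by trying every $v\in P$ and taking the nearest point of each required type.

An optimal seed arises from a template whenever $\theta$ is injective on its points and $\eta$ is injective on its colors. It therefore suffices to let $\theta$ and $\eta$ range over perfect hash families, which can be constructed in time $2^{O(M)}n^{O(1)}$ [23]. ∎

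A *chain* for $Q$ is a sequence of fair weightings $\nu_1,\dots,\nu_h$ with sum $\mathbf 1_Q$ such that $|\nu_s|=L$ for $s<h$, $|\nu_h|<2L$, and $|\nu_h|\ge L$ if $h>1$. Let $W_s$ be the support of $\nu_{s-1}+\nu_s+\nu_{s+1}$, where $\nu_0=\nu_{h+1}=0$.

**Lemma 11.** *Given a chain for $Q$ and a seed of $Q$ with union $R$, one can partition $Q\setminus R$ in polynomial time into fair sets $Q_1,\dots,Q_h$ with $Q_s\subseteq W_s$ and $|Q_s|<2L$.*

*Proof.* The case $h=1$ is trivial, so let $h>1$. Put $N_s=L$ for $s<h$ and $N_h=|\nu_h|-|R|$. These are nonnegative multiples of $D$ with sum $|Q\setminus R|$.

For $T\subseteq[\ell]$, write $\alpha(T)=\sum_{g\in T}\alpha_g$, and similarly for $\beta$. Define
$$f(T)=\min\{\alpha(T),\,1-\beta([\ell]\setminus T)\}=\beta(T)+\min\{\alpha(T)-\beta(T),\,1-\beta([\ell])\}.$$
The second expression shows that $f$ is monotone and submodular. Its values are multiples of $1/D$, with $f(\emptyset)=0$ and $f([\ell])=1$. A fair weighting $\mu$ puts mass at most $f(T)|\mu|$ on the colors in $T$.

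Fix $X\subseteq Q\setminus R$. Let $T_s$ be the set of colors in $X\cap\operatorname{supp}\nu_s$. Then $T'_s=T_{s-1}\cup T_s\cup T_{s+1}$ is the set of colors in $X\cap W_s$. We claim that
$$|X|\le\sum_sN_sf(T'_s).\tag{1}$$

*Case 1: $f(T'_s)>f(T_s)$ for some $s$.* The difference is at least $1/D$, and $|\nu_s|\ge L$. Hence
$$\sum_sN_sf(T'_s)\ \ge\ \sum_s|\nu_s|f(T_s)+\frac LD-|R|\ \ge\ \sum_s\nu_s(X)=|X|.$$

*Case 2: $f(T'_s)=f(T_s)$ for all $s$.* By monotonicity, $f(T_s)=f(T_s\cup T_{s+1})=f(T_{s+1})$ for $s<h$. So all these values equal one number $\lambda$. Adding $T_{s+1}$ to $T_s$ does not increase $f$. By submodularity, adding it to $T_1\cup\dots\cup T_s$ does not increase $f$ either. Thus $f(T_1\cup\dots\cup T_h)=\lambda$. This union contains every color of $X$, and $Q\setminus R$ is fair. Hence $|X|\le\lambda|Q\setminus R|$, which is (1).

Now apply Proposition 7 with $E=[h]\times[\ell]$ and
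$$\psi(Y)=\sum_sN_s\,f(\{g:(s,g)\in Y\}),$$
where a point $j\in Q\setminus R$ of color $g$ has $A_j=\{(s,g):j\in W_s\}$. The hypothesis is (1). We obtain a partition into sets $Q_s\subseteq W_s$ such that, for every $T$, at most $N_sf(T)$ points of $Q_s$ have colors in $T$.

Taking $T=[\ell]$ and summing over $s$ gives $|Q_s|=N_s$. Taking $T=\{g\}$ and $T=[\ell]\setminus\{g\}$ gives the upper and lower bound for color $g$. Since the sizes $N_s$ are known, a fair partition with these sizes can be found as an integral flow with lower and upper capacities. ∎

**Theorem 12.** *Let $(x_c)_{c\in C}$ be fair weightings with sum $\mathbf 1_P$. Suppose that each $x_c$ has load at most $B$ at $c$ and is supported within distance $B$ of $c$. Suppose also that $P$ has a partition into fair sets of diameter at most $2B$. Then a fair assignment $P\to C$ of cost $O(D^8B)$ can be computed in time $\tau$.*

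*Proof.* Discard centers with $x_c=0$. Join two points if their distance is at most $2B$. Each $x_c$ is supported in one connected component, so we treat each component $Q$ separately with its own centers.

By Lemma 5 and Observation 9, $\kappa(Q)\le2B$. Compute an optimal seed, and assign each of its fairlets to a center $c$ such that the support of $x_c$ meets the fairlet. This adds $O(MB)$ to any load.

*A segment for each center.* Consider the polytope of fair weightings of mass $D$ supported in $\operatorname{supp}x_c$. Its constraints are laminar and have integer bounds, so its vertices are integral. Express $Dx_c/|x_c|$ as a convex combination of at most $n+1$ vertices. This writes $x_c=\sum_a\lambda_a\mu_a$, where each $\mu_a$ is fair, has mass $1$, and has all nonzero entries at least $1/D$.

The *reach* of $\mu_a$ is the largest distance from $c$ to its support. It is at most $B$, and at most $D$ times the load of $\mu_a$ at $c$. Lay out the $\mu_a$ on a segment of length $|x_c|$ in nonincreasing order of reach, giving $\mu_a$ length $\lambda_a$. If $r_c(t)$ is the reach at position $t$, then $\int r_c\le DB$.

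*The chain.* Choose a maximal set $V\subseteq Q$ with pairwise distances greater than $2B$. Attach each center to a nearest point of $V$, which is within distance $3B$. Every center with $x_c(v)>0$ is attached to $v$, so the segments attached to $v\in V$ have total length at least $1$.

The set $V$ is connected by steps of length at most $6B$. By Proposition 6, it can be ordered with consecutive distances at most $18B$. Concatenate the segments in this order. Cut the resulting line, of length $|Q|$, into intervals with the lengths required of a chain, and let $\nu_s$ be the total weighting on interval $s$. Lemma 11 gives the sets $Q_s$.

*The assignment.* Let *window* $s$ be the union of intervals $s-1$, $s$ and $s+1$. If it lies within the segment of one center $c$, assign $Q_s$ to $c$. This costs at most $2L$ times the value of $r_c$ at the left end of the window. These left ends are distinct multiples of $L$, except that $0$ may occur twice. As $r_c$ is nonincreasing, the total cost for $c$ is at most $2L(2B+\frac1L\int r_c)=O(LB)$.

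Otherwise, the interior of the window contains an endpoint of the segment of some center, and we assign $Q_s$ to that center. The window has length less than $4L$, so it involves only $O(L)$ consecutive points of $V$. Hence $Q_s$ lies within distance $O(LB)$ of the center and costs $O(L^2B)$. Each center receives at most six sets in this way. ∎

## 4 Approximation Algorithm for FMLkC

It remains to choose the centers.

**Lemma 13.** *Given $B>0$ with $B\ge\mathrm{OPT}$, one can compute in polynomial time a set $C$ of at most $k$ centers and fair weightings $(\hat x_c)_{c\in C}$ with sum $\mathbf 1_P$, such that each $\hat x_c$ has load $O(B)$ at $c$ and is supported within distance $O(B)$ of $c$.*

The constants in this lemma are absolute. Its proof takes up the next three subsections.

### 4.1 The relaxation

We use variables $x_{ij},y_i\in[0,1]$ for $i\in F$ and $j\in P$. Write $x_i$ for the weighting $j\mapsto x_{ij}$. The basic constraints are
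$$\sum_ix_{ij}=1,\qquad x_i\text{ is fair},\qquad\sum_jd(i,j)x_{ij}\le By_i,\qquad x_{ij}=0\text{ if }d(i,j)>B.\tag{2}$$
Let $(x^*,y^*)$ be the incidence vector of an optimal solution. It satisfies (2).

Given any solution $(x,y)$ of (2), let $\rho_j$ be the least $r\ge0$ with $\sum_{i:d(i,j)>r}x_{ij}\le1/8$. Then $\sum_{i:d(i,j)\ge\rho_j}x_{ij}>1/8$, and some center lies within distance $\rho_j$ of $j$.

Scan the points by nondecreasing $\rho_j$. Add $j$ to a set $V$ if it is farther than $4\rho_j$ from every point already in $V$. For $v\in V$, define
$$\Delta_v=d(v,V\setminus\{v\}),\qquad S_v=\{i\in F:d(i,v)\le\Delta_v/4\},$$
$$J_v=\{j\in P:d(j,v)\le\Delta_v/8\},\qquad n_v=\max\{0,\ |J_v|-16B/\Delta_v\}.$$
Here $\Delta_v=\infty$ if $|V|=1$. We have $\Delta_v>4\rho_v$, and the sets $J_v$ are disjoint. Partition $F$ into cells $F_v$ according to a nearest point of $V$, breaking ties by a fixed order. Then $S_v\subseteq F_v$.

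Consider the following system in new nonnegative variables $\pi_v$, $e_v$ and $z_{vw}$, for distinct $v,w\in V$:
$$\pi_v\le\sum_{i\notin S_v}x_{iv},\qquad e_v\ge y(F_v)-1,\tag{3}$$
$$\sum_wz_{vw}=n_v\pi_v,\qquad z_{vw}=0\text{ if }d(v,w)>2B,\tag{4}$$
$$d(v,w)z_{vw}\le2B\pi_v,\qquad\sum_vd(v,w)z_{vw}\le2B,\tag{5}$$
$$|V|-\sum_v\pi_v+\tfrac12\sum_ve_v\le k.\tag{6}$$
The variable $\pi_v$ represents leaving $S_v$ without a center. The variables $z_{vw}$ describe where the points of $J_v$ then go.

**Lemma 14.** *For every set $V$ obtained in this way, the system (3)–(6) is feasible with $(x^*,y^*)$ in place of $(x,y)$.*

*Proof.* Call $v$ *empty* if $S_v$ contains no optimal center. For each other $v$, choose one optimal center in $S_v$ as its *leader*. The remaining optimal centers are *extra*; let $m$ be their number. Put $e_v=\max\{0,y^*(F_v)-1\}$. Each cell has at most one leader, so $\sum_ve_v\le m$.

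Set $\pi_v=1$ if $v$ is empty and the points of $J_v$ put total load at most $2B$ on extra centers. Otherwise set $\pi_v=0$. Then (3) holds. The extra centers have total load at most $mB$, so at most $m/2$ empty points have $\pi_v=0$. Counting leaders and extra centers gives $k\ge|V|-\sum_v\pi_v-m/2+m$, which implies (6).

Suppose $\pi_v=1$. Each point of $J_v$ travels more than $\Delta_v/8$, so at most $16B/\Delta_v$ of them go to extra centers. Hence at least $n_v$ go to leaders. Let $z_{vw}$ count those going to the leader of $w$, scaled down so that $\sum_wz_{vw}=n_v$. For $\pi_v=0$, put $z_{vw}=0$.

For $j\in J_v$ and $i\in S_w$,
$$d(i,j)\ge d(v,w)-\Delta_v/8-\Delta_w/4\ge d(v,w)/2.$$
Every leader has load at most $B$, so (4) and (5) follow. ∎

We run the ellipsoid method in the variables $(x,y)$. At a query point satisfying (2), we construct $V$ and test (3)–(6). If the system is infeasible, a basic Farkas certificate gives a linear inequality in $(x,y)$ that the query point violates. By Lemma 14, $(x^*,y^*)$ satisfies this inequality.

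The coefficients of (3)–(6) depend only on $V$, $B$ and the input, so the inequality has polynomial bit length, independently of the query point. The polyhedron defined by (2) and all such inequalities contains $(x^*,y^*)$. Therefore the ellipsoid method [18] reaches, in polynomial time, a solution $(x,y)$ of (2) whose own system (3)–(6) has a solution $(\pi,e,z)$. We fix these values.

Since $\Delta_v/4>\rho_v$, constraint (3) gives $\pi_v\le1/8$. It also shows that $\pi_v>0$ implies $\Delta_v<4B$.

### 4.2 Opening the centers

We first select a set $Z\subseteq V$ of cells that give up a center. If $|V|=1$, take $Z=\emptyset$.

Otherwise, give each $v$ a *backup* $b(v)\ne v$ as follows. Fix a nearest neighbor in $V$ for every point of $V$. For each $w$, list the points whose nearest neighbor is $w$ by nondecreasing distance from $w$. The backup of the first is $w$, and the backup of each later point is its predecessor in the list. Then $d(v,b(v))\le2\Delta_v$, and each point is the backup of at most two others.

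Mark each $v$ independently with probability $2\pi_v\le1/4$. For $w\in V$ and marked $v$, put
$$\Lambda_w=\sum_{u\text{ marked}}d(u,w)\frac{z_{uw}}{\pi_u},\qquad Y_v=\mathbf 1[b(v)\text{ is marked}]+\frac1{24B}\sum_w\frac{z_{vw}}{n_v\pi_v}\Lambda_w.$$
The last sum is taken to be $0$ if $n_v=0$. By (5), $\mathbb E[\Lambda_w\mid v\text{ marked}]\le2B+4B$. Hence $\mathbb E[Y_v\mid v\text{ marked}]\le1/2$, and
$$\mathbb E\sum_{v\text{ marked}}(1-Y_v)\ \ge\ \sum_v\pi_v.$$
The random sum is a quadratic polynomial in the marks. The method of conditional expectations therefore finds a marking that attains this bound.

Let $Z$ consist of the marked $v$ with $Y_v<1$. Then $|Z|\ge\sum_v\pi_v$. For $v\in Z$ we have $b(v)\notin Z$, and Markov's inequality gives
$$\sum_{w:\Lambda_w\le48B}z_{vw}/\pi_v\ \ge\ n_v/2.\tag{7}$$

Next, sort each cell $F_v$ by nondecreasing distance from $v$. Split it into consecutive *bundles*, ending a bundle as soon as its $y$-mass reaches $4$. Each bundle has mass at most $5$, and there are at most $1+\lfloor y(F_v)/4\rfloor\le1+e_v/2$ bundles. The first center of a bundle is its *head*.

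Let $C$ contain all heads, except the head of the first bundle of each $v\in Z$. By (6), $|C|\le k$.

For $v\notin Z$, let $o(v)$ be the head of the first bundle of $v$. It lies within distance $\rho_v<\Delta_v/4$ of $v$. For $v\in Z$, put $o(v)=o(b(v))$. In both cases $d(v,o(v))\le3\Delta_v$. Each center equals $o(v)$ for at most three points $v$.

For $i\in F_v$, let $\sigma(i)$ be the head of the bundle of $i$ if that head is in $C$, and $o(v)$ otherwise. Write $a(u)=d(u,V\setminus Z)$. Then
$$d(i,\sigma(i))\le7a(i),\qquad y(\sigma^{-1}(c))\le15\quad\text{for }c\in C.\tag{8}$$
The second bound holds because at most three bundles are sent to $c$. For the first, if the head is in $C$, the distance is at most $2d(i,v)\le2a(i)$. Otherwise $v\in Z$, so $a(i)\ge\Delta_v/2$, and the distance is at most $d(i,v)+3\Delta_v\le7a(i)$.

### 4.3 The fractional assignment

We first ignore fairness.

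**Lemma 15.** *One can compute a fractional assignment $x'$ of $P$ to $C$ that uses only distances $O(B)$ and satisfies $\sum_jx'_{cj}\,(d(j,c)+a(j))=O(B)$ for every $c\in C$.*

*Proof.* First let $j\notin\bigcup_{v\in Z}J_v$. Choose $v\in V$ with $d(j,v)\le4\rho_j$. If $v\notin Z$, then $a(j)\le4\rho_j$. If $v\in Z$, then $\Delta_v<8d(j,v)$, so $a(j)\le d(j,v)+2\Delta_v\le68\rho_j$.

Send $j$ to the centers $\sigma(i)$ with $d(i,j)\ge\rho_j$, in proportion to $x_{ij}$. The amount sent through $i$ is at most $8x_{ij}$. By (8), $d(j,\sigma(i))+a(j)=O(d(i,j))$. So (2) and (8) give the required bounds for these points.

Now let $v\in Z$. We distribute all points of $J_v$ in the same proportions. A total amount $|J_v|-n_v\le16B/\Delta_v$ goes to $o(v)$. Each unit contributes $O(\Delta_v)$, and $\Delta_v<4B$.

By (7), the remaining amount $n_v$ can be sent to the centers $o(w)$ with $\Lambda_w\le48B$, using at most $2z_{vw}/\pi_v$ for each $w$. Each unit contributes $O(d(v,w))$, because $\Delta_v,\Delta_w\le d(v,w)$. Also, $d(v,w)\le2B$ by (4). Summed over $v\in Z$, the contribution through $w$ is $O(\Lambda_w)=O(B)$. ∎

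*Proof of Lemma 13.* For $x_i\ne0$, let $r_i\le B$ be the load of $x_i/|x_i|$ at $i$. Split $x_i$ into *parcels* $x_{ij}\cdot x_i/|x_i|$, one for each $j$. The parcels are fair and sum to $\mathbf 1_P$. Sending parcel $(i,j)$ to a center $c$ costs at most $r_i+d(i,c)$ per unit of mass, and its support lies within distance $B+d(i,c)$ of $c$.

If $a(j)\le r_i+d(i,j)$, send the parcel to $\sigma(i)$. By (8), the cost per unit is $O(r_i+d(i,j))$. Since $\sum_jx_{ij}(r_i+d(i,j))\le2By_i$, each center receives load $O(B)$ in this way.

Otherwise, split the parcel among the centers $c$ in the proportions $x'_{cj}$. The cost per unit is at most $r_i+d(i,j)+d(j,c)\le a(j)+d(j,c)$. The parcels with second index $j$ have total mass $1$, so Lemma 15 bounds the resulting loads by $O(B)$.

In both cases $d(i,c)=O(B)$. Let $\hat x_c$ be the total weighting sent to $c$. ∎

*Proof of Theorem 1.* We have $\mathrm{OPT}=0$ exactly when the points occupy at most $k$ locations, each holding a center and a fair set. This is checked directly.

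Otherwise, try the values of $B$ obtained by repeatedly doubling the smallest positive distance, until $B$ exceeds $n$ times the largest distance. One of them satisfies $\mathrm{OPT}\le B\le2\,\mathrm{OPT}$. For this value, the optimal clusters have diameter at most $2B$. Lemma 13 and Theorem 12 then give a solution of cost $O(D^8)\cdot\mathrm{OPT}$. We return the best solution found. ∎

## 5 Approximation Algorithms for $k$-Center, $k$-Median and $k$-Means

Let $p$ be a positive integer, and give the edge $jj'$ cost $d(j,j')^p$. Fix any fair assignment $\varphi^*$, and put $\Phi=\sum_jd(j,\varphi^*(j))^p$. The algorithm does not know $\varphi^*$. All hidden constants below are independent of $p$.

**Lemma 16.** *In time $\tau\cdot p^{O(1)}$, one can compute a partition $\mathcal A$ of $P$ into fair sets with*
$$\Big(\sum_{A\in\mathcal A}|A|\operatorname{diam}(A)^p\Big)^{1/p}=O(L^{1+1/p})\,\Phi^{1/p}.$$

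We will build a cheap graph whose components have both chains and seeds of small radius. The following lemma shows that a seed needs only a few outside sets.

**Lemma 17.** *Let $U,G_1,\dots,G_m$ be disjoint fair sets with union $S$. In time $\tau$, one can select at most $3L$ of the $G_i$ whose union $U'$ with $U$ satisfies $\kappa(U')\le\kappa(S)$.*

*Proof.* Let $R$ be the union of an optimal seed of $S$. Start with $U'$ equal to the union of $U$ and the at most $M$ sets $G_i$ that meet $R$.

Since $U'$ is fair, $U'\setminus R$ violates the lower bound of color $g$ by at most $|R\cap P_g|$, and its upper bound by at most $\alpha_g|R|$. The values $\alpha_g$ of the violated upper bounds sum to less than $1$. So the total violation is at most $2M$.

The slack of each constraint is additive over disjoint sets and is a multiple of $1/D$. As $S\setminus R$ is fair, every violated constraint has positive slack in some unused $G_i$. Adding that set reduces the total violation by at least $1/D$. After at most $2L$ additions, $U'\setminus R$ is fair.

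Finally, $D$ divides $|S\setminus R|$. By Observation 4, adding fewer than $D$ further sets makes $|U'\setminus R|$ divisible by $D$. The seed of $S$ is now a seed of $U'$, and we have used at most $M+2L+D\le3L$ sets. ∎

*Proof of Lemma 16.* Split the clusters of $\varphi^*$ into fairlets, and call these the *reference fairlets*. Connect each by an arbitrary spanning path. By the triangle inequality and $(a+b)^p\le2^{p-1}(a^p+b^p)$, the paths have total cost at most $2^p\Phi$. The $p$-th powers of the radii of the reference fairlets also sum to at most $2^p\Phi$.

*Step 1: atoms.* Find fair weightings $(\mu_j)_{j\in P}$ of mass $1$, with sum $\mathbf 1_P$, that minimize $\sum_{j,j'}\mu_j(j')d(j,j')^p$. After scaling by $D$, this is a minimum-cost flow problem with integer bounds. Each source $j$ sends $D$ units through nodes $(j,g)$ to the points of color $g$, and each point receives $D$ units. We may therefore take all entries to be multiples of $1/D$.

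The optimum is at most $2^p\Phi$, as we can take $\mu_j$ uniform on the reference fairlet of $j$. Let $H$ be the multigraph with an edge $jj'$ for every ordered pair with $\mu_j(j')>0$. Then $\operatorname{cost}(H)\le D2^p\Phi$.

Call the components of $H$ *atoms*. Every union $Q$ of atoms satisfies $\sum_{j\in Q}\mu_j=\mathbf 1_Q$, and in particular is fair.

*Step 2: growing moats.* We maintain a partition of $P$ into *blocks*, initially the atoms. Time $t$ starts at $0$. A block $S$ is *active* while $\kappa(S)^p>t$, and during this time its variable $y_S$ grows from $0$ at unit rate. An edge is *tight* if its cost equals the sum of $y_S$ over the past and present blocks $S$ that it leaves.

When a tight edge joins two blocks, at least one of them active, we add it to a set $E_0$ and merge the blocks. A block *dies* when it is first inactive, possibly at its creation. Deaths are processed before merges. The process ends when no block is active. It has $O(n)$ events, and $E_0$ is a forest on the atoms.

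Let $N(t)$ be the number of active blocks at time $t$, and put $Y=\int N(t)\,dt=\sum_Sy_S$. The blocks left by an edge of a reference path contribute at most the total cost of these paths to $Y$. Any other block is a union of reference fairlets. If it is active at time $t$, then by Observation 9 it contains a reference fairlet whose radius has $p$-th power greater than $t$. The blocks at time $t$ are disjoint, so integration over $t$ gives
$$Y\le2^{p+1}\Phi.\tag{9}$$

*Step 3: pruning.* An atom is *fresh* until a block containing it dies. Every active block contains a fresh atom. We maintain a partition of the non-fresh atoms into *regions*, each lying inside one current block.

Suppose that $S$ dies at time $t$, and let $U\ne\emptyset$ be the union of its fresh atoms. Apply Lemma 17 to $U$ and the regions in $S$. Merge $U$ and the at most $3L$ selected regions into a new region $U'$. It satisfies $\kappa(U')^p\le t$.

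The *terminals* of this death are the atoms of $U$, together with one representative atom from each selected region. Add to a set $E$ the minimal subtree of $E_0$ connecting the terminals. By induction, every region is connected in $H\cup E$.

Fix a time $t$ at which no event occurs. Every later death involves atoms that are fresh at time $t$, and these lie in active blocks. All fresh atoms of one active block lose their freshness together. So there are at most $N(t)$ deaths after time $t$, and the times of all deaths sum to at most $Y$. The components $Q$ of the final graph $H\cup E$ are unions of final regions. By Observation 9,
$$\sum_Q\kappa(Q)^p\le Y.\tag{10}$$

To bound the cost of the final set $E$, contract the blocks present at time $t$. Then $E$ becomes a forest. If an inactive block is a leaf of this forest, its edge belongs to the subtree of a later death. By minimality of that subtree, the block contains one of its terminals. This terminal is not fresh, so it is a representative. Hence there are at most $3L\,N(t)$ inactive leaves.

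In a forest, the degrees of any set of vertices sum to at most twice its size plus the number of leaves outside it. The active blocks thus have total degree at most $(3L+2)N(t)$. All edges of $E$ are tight, so integration gives
$$\operatorname{cost}(E)\le(3L+2)Y.\tag{11}$$

*Step 4: the partition.* Order each component $Q$ of $H\cup E$ by applying Proposition 6 to a spanning tree. Over all components, the costs of consecutive pairs sum to at most $3^p(\operatorname{cost}(H)+\operatorname{cost}(E))$.

Summing the $\mu_j$ over consecutive intervals of this order gives a chain for $Q$. Apply Lemma 11 with an optimal seed. Let $\mathcal A$ consist of all the resulting sets $Q_s$ and all seed fairlets.

The diameter of $W_s$ is bounded by a sum of at most $5L$ distances: those between consecutive points in three adjacent intervals, and two edges of $H$ coming from weightings in these intervals. Each interval is used for at most three values of $s$. By the power-mean inequality,
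$$\sum_{Q,s}|Q_s|\operatorname{diam}(Q_s)^p\le2L\,(5L)^{p-1}\cdot3\,(3^p+2)\,\big(\operatorname{cost}(H)+\operatorname{cost}(E)\big).$$
By (10), the seed fairlets contribute at most $M2^pY$. The lemma now follows from (9), (11) and the bound on $\operatorname{cost}(H)$. ∎

*Proof of Theorem 2.* Let $C$ be the centers of the given solution. Assign each $A\in\mathcal A$, as a whole, to a center $c\in C$ minimizing $\min_{j\in A}d(j,c)$. The clusters are disjoint unions of fair sets, so they are fair.

A point $j\in A$ travels at most $d(j,C)+\operatorname{diam}(A)$. For finite $p$, the ratio follows from Minkowski's inequality and Lemma 16. For $p=\infty$, apply Lemma 16 with exponent $\lceil\log_2(nD)\rceil$. Every diameter is then at most $O(L)$ times the optimal fair radius. ∎

## 6 Hardness of Approximation for FMLkC

We start from an orientation problem, following Ebenlendr, Krčál and Sgall [15]. Satisfiability is NP-hard when each clause has at most three literals and each literal occurs at most twice [27]. From such a formula, build a graph as follows.

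- Each literal is a vertex of capacity $2$.
- Each clause is a vertex whose capacity is its number of literals minus one.
- Opposite literals are joined by an edge of weight $2$.
- Each clause is joined to each of its literals by an edge of weight $1$.

An orientation is *valid* if the weight entering each vertex $v$ is at most its capacity $\operatorname{cap}(v)$. A valid orientation exists exactly when the formula is satisfiable: the edges of weight $2$ enter the false literals, and every clause must direct an edge to a true literal. The graph has maximum degree at most $3$. Let $w_e$ denote the weight of edge $e$.

**The instance.** Let $\Gamma\ge1$ be an integer, and put $U=32\Gamma$ and $D=2U$. The colors are red, blue and green, with upper bounds $1/2$, $1$ and $1/D$. All lower bounds are $0$. The metric is the shortest-path metric of the following unweighted graph.

- Each vertex $v$ has a *hub* holding $U\big(\sum_{e\ni v}w_e-\operatorname{cap}(v)\big)$ red points.
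- Each edge $e=uv$ has a *rail*, a path with $3\Gamma$ edges whose ends are the *ports* $(e,u)$ and $(e,v)$. An inner node holds $U$ red and $U$ blue points. A port holds $U-w_eU/2$ red and $U+w_eU/2$ blue points. Every node of the rail, except one of the ports, also holds one green point.
- Each port $(e,v)$ is joined to the hub of $v$ by $D$ internally disjoint paths with $\Gamma+1$ edges, called *wires*. An inner node of a wire holds one red and one blue point.

There is one center at every node other than a hub, and $k=|F|$.

**Lemma 18.** *If a valid orientation exists, there is a fair assignment of cost at most $2$.*

*Proof.* Points stay at their own node unless we move them. On each rail, shift the green points by one step if necessary, so that the port at the tail of the edge has none.

By validity, the hub of $v$ holds at most $\sum_{e\text{ leaving }v}w_eU$ points. Give each of them its own wire to a port $(e,v)$ with $e$ leaving $v$, using at most $w_eU$ wires at that port. Along each chosen wire, shift the red points one step away from the hub, stopping at the last inner node. That node also receives a blue point from the port.

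All loads are at most $2$. Red points form at most half of every cluster, and each green point lies in its own cluster of size $D+1$. ∎

**Lemma 19.** *If there is a fair assignment of cost at most $\Gamma$, a valid orientation exists.*

*Proof.* Each center receives at most $\Gamma$ points from other nodes, all from within distance $\Gamma$. A cluster at an inner node of a wire has fewer than $D$ points, so it has no green point. A cluster on a rail has fewer than $2D$ points, so it has at most one.

Distinct rails are more than $\Gamma$ apart, so green points stay on their own rail. Each rail has $3\Gamma$ green points and $3\Gamma+1$ centers. Hence the cluster of some port $(e,v)$ contains a green point. Direct $e$ into such a $v$.

The *surplus* of a set is its number of non-red points minus its number of red points. Every cluster has nonnegative surplus. The cluster of the chosen port $(e,v)$ has at least $D$ points, so it misses at most $\Gamma+1$ of the port's own points. Its surplus is therefore at least $w_eU-3\Gamma$.

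Route every point to its center along a shortest path. A route that uses one of the middle $\Gamma$ edges of a rail ends on that rail. These routes have total length at most $(3\Gamma+1)\Gamma$, so some middle edge is used by at most $4\Gamma$ points. Delete one such edge from every rail.

Consider the component containing the hub of $v$. It holds at most $9\Gamma$ green points, so its points have surplus at most $U\operatorname{cap}(v)+9\Gamma$. At most $12\Gamma$ points enter or leave it. Summing the surpluses of its clusters gives
$$U\sum_{e\text{ entering }v}w_e-9\Gamma\ \le\ U\operatorname{cap}(v)+21\Gamma.$$
Since $30\Gamma<U$ and the weights are integers, the orientation is valid. ∎

*Proof of Theorem 3.* By Lemmas 18 and 19, an algorithm with ratio $\Gamma/2=D/128$ decides satisfiability. For a formula of size $m$, the instance has $n=O(m\Gamma^2)$. Taking $\Gamma=m^{\lceil1/\epsilon\rceil}$ gives $\Gamma/2\ge n^{1/2-\epsilon}$ for large $m$, which proves the second statement. ∎

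The reduction does not depend on points sharing locations. The loads above are integers, so adding a sufficiently small positive amount to the distance between every two distinct elements preserves the conclusion.
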